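\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\rem}{\medskip\noindent{\em Remark}\quad}

\begin{document}

\title[Loop-erased Markov chains]{Crossbars, loop-erased Markov chains,
and root growth with re-grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lyons, Peres and Schramm proved that if two independent copies of a transient Markov chain intersect infinitely often, then they still do so after the loops of one of them are erased. They asked whether the loops of both may be erased. The answer is known to be yes for simple random walk on $\Z^3$ and $\Z^4$. We show that in general it is no. There is an irreducible transient chain that visits all but finitely many of its states, and for which two independent loop-erasures have a finite expected number of common states. There is also a counterexample that is a uniformly elliptic nearest-neighbor chain on $\Z^3$. We treat the loop-erasure as an arc in the tree of last exits, rooted at the current state. The main ingredient is a finite chain in which one sweep of the root re-grafts many disjoint arcs onto one of many disjoint trunks.
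\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and background}

Let $X$ and $Y$ be independent copies of a transient Markov chain, possibly started at different states. Write $\LE(X)$ for the path that remains when the loops of $X$ are erased in the order of their creation \cite{Law80}. A theorem of Lyons, Peres and Schramm \cite{LPS03} says that, almost surely on the event that $X$ and $Y$ have infinitely many states in common, so do $\LE(X)$ and $Y$. Neither reversibility nor any geometric hypothesis is needed. Question~6.3 of \cite{LPS03} asks whether both paths can be loop-erased:
\begin{quote}
If two independent copies of a transient chain almost surely intersect infinitely often, must their loop-erasures do so too?
\end{quote}
Lawler \cite{Law98} had shown that they do for simple random walk on $\Z^4$. Simple random walk on $\Z^3$ was settled only recently by Cai \cite{Cai26}, again in the affirmative. Our objective is to show that the general answer is negative.

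Loop-erasure is related to the dynamics that Evans, Pitman and Winter \cite{EPW06} call {\em root growth with re-grafting}. In discrete form these are the dynamics of the Aldous--Broder algorithm \cite{AT89,Bro89,Ald90}. A chain carries along a tree that spans the states it has visited and is rooted at its present position. When the chain steps from $u$ to $v \ne u$, the tree changes as follows.
\begin{itemize}
\item If $v$ is new, the tree grows by an edge from $u$ to $v$.
\item If $v$ is already in the tree, the subtree above $v$ is pruned off and re-grafted by an edge from $u$ to $v$.
\item In both cases $v$ becomes the root.
\end{itemize}
The construction in \cite{EPW06} rests on the fact that the subtree spanned by the root and some marked points evolves autonomously. For a single mark at the starting state, this subtree is an arc, and it is the loop-erasure of the path so far. A loop-erasure can therefore be read off from the stationary tree.

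On the complete graph with $n$ vertices, the length of this arc is of order $\sqrt n$ and rescales to the Rayleigh process \cite{EPW06}; see \cite{Sch08} for other graphs. The Rayleigh distribution has mean $\sqrt{\pi/2}$, so two independent stationary arcs with uniformly chosen marks have about $\pi/2$ common vertices on average. For a reversible chain this average is never less than $1$. That follows from the inequality with which Cai \cite{Cai26} treated $\Z^3$ and proved a conjecture of Benjamini and Kozma \cite{BK05}.

Without reversibility, the law of the unrooted tree can depend strongly on the position of the root. We exploit this with a finite chain that we call a {\em crossbar}. Informally, it behaves as follows.
\begin{itemize}
\item There are $N$ columns and $N$ rows, all disjoint. Each column passes over each row, and the two are joined there by a short link.
\item The chain starts at the foot of a column. It drifts up to a hub, from which it is repeatedly sent to the beginnings of the rows.
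\item Moving along a row is difficult, so nearly every excursion turns up a column and returns to the hub. The chain has time to visit every state.
\item Eventually one excursion runs the whole length of a uniformly distributed row and leaves. On the way the root steps back and forth across each link. This prunes off the lower part of every column and re-grafts it onto that row.
\end{itemize}
The loop-erasure thus goes up one column and out along one row. Two such paths are disjoint unless they use the same column or the same row.

\begin{center}
\setlength{\unitlength}{0.9pt}
\begin{picture}(140,128)(-5,-16)
\thinlines
\multiput(20,0)(25,0){4}{\line(0,1){105}}
\multiput(5,20)(0,25){4}{\line(1,0){110}}
\linethickness{2pt}
\put(20,0){\line(0,1){45}}
\put(20,45){\line(1,0){95}}
\put(70,0){\line(0,1){39}}
\put(70,51){\line(0,1){44}}
\put(70,95){\line(1,0){45}}
\put(17,-11){$a$}\put(67,-11){$a'$}
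\put(119,42){$b$}\put(119,92){$b'$}
\end{picture}

{\sc Figure 1.} {\em Two loop-erasures in a crossbar. Column $a'$ passes over row $b$.}
\end{center}

\medskip
We obtain three results from this construction.
\begin{itemize}
\item For arbitrarily large $n$ there is a chain on $n$ states for which the average described above is at most $n^{-1/20}$ (Theorem~\ref{T:finite}).
\item There is an irreducible transient chain that almost surely visits all but finitely many of its states, and for which $\LE(X)\cap\LE(Y)$ has finite expected size (Theorem~\ref{T:main}).
\item There is a transient nearest-neighbor chain on $\Z^3$, with each of the six transition probabilities at least $1/36$, for which $X\cap Y$ is almost surely infinite and $\LE(X)\cap\LE(Y)$ is almost surely finite (Theorem~\ref{T:lattice}).
\end{itemize}
The last two statements hold for all starting states. Our examples depend on the failure of reversibility, and we do not decide the question for the class of reversible chains.

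We draw on some classical ideas. The identification of a loop-erasure with an arc of a random spanning tree is due to Pemantle \cite{Pem91} and, for general chains, to Wilson \cite{Wil96}. The analysis of rare transitions through spanning trees of least cost goes back to Freidlin and Wentzell \cite[Chapter 6]{FW84}. For the lattice example we use a regeneration argument of the kind found in \cite{SZ99}.

Section~\ref{S:trees} contains the facts we need about trees and loop-erasure. We analyze the crossbar in Section~\ref{S:crossbar} and substitute crossbars into one another in Section~\ref{S:subst}. The question is answered in Section~\ref{S:main}, and Section~\ref{S:lattice} carries the construction over to $\Z^3$.

\section{Loop-erasure and re-grafting}
\label{S:trees}

\subsection{The arc to the root}

Let $x=(x_0,x_1,\ldots)$ be a path that is finite or visits each state finitely often. For each visited state $v$, other than the final state if there is one, let $T(v)$ be the state that follows the last visit to $v$. We say that $v$ {\em points to} $T(v)$. For a finite path these pointers form a tree rooted at the final state, and extending the path by one step changes this tree by root growth with re-grafting. The loop-erasure is the arc
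\begin{equation}\label{LE}
\LE(x)=\bigl(x_0,\,T(x_0),\,T(T(x_0)),\ldots\bigr).
\end{equation}
We identify a path with its set of states when we take intersections. Note that if $x$ is a concatenation of pieces with disjoint sets of states, then $\LE(x)$ is the concatenation of their loop-erasures.

Loop-erasure does not usually commute with lumping states together, but it does in the following situation. Let $\varphi$ be a map on the state space such that $x$ spends a finite time in each fiber of $\varphi$. A {\em sojourn} is a maximal interval of time spent in one fiber. Write $\varphi(x)$ for the sequence of values of $\varphi$ during the successive sojourns.

\begin{lemma}\label{L:lump}
Suppose that each fiber has at least one of the following properties:
\begin{itemize}
\item[(a)] all sojourns of $x$ in it begin at the same state;
\item[(b)] all sojourns of $x$ in it are followed by the same fiber.
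\end{itemize}
Then $\varphi(\LE(x))=\LE(\varphi(x))$.
\end{lemma}

\begin{proof}
We have $\LE(x)=(x_{n_0},x_{n_1},\ldots)$, where $n_0=0$ and $n_{k+1}-1$ is the time of the last visit to $x_{n_k}$. Suppose that $\LE(x)$ starts in or enters a fiber at index $k$. Then $n_k$ is the first time of a sojourn. Moreover, $\LE(x)$ can leave the fiber only by a step of $x$ that ends a sojourn.

In case (a), the last visit to $x_{n_k}$ lies in the last sojourn in the fiber. Hence $\LE(x)$ leaves by the step that ends that sojourn, or terminates there if $x$ does. In case (b), all steps that end a sojourn lead to the same fiber. In both cases the next fiber of $\LE(x)$ is the one that follows the last sojourn. This is the rule \eqref{LE} for $\varphi(x)$.
\end{proof}

\subsection{Blocks and their trees}

A {\em block} $B=(V,w,\mu)$ consists of a finite set $V$ with at least two elements, a probability measure $\mu$ on $V$, and weights $w(u,v)\ge0$ for $u\in V$ and $v\in V\cup\{\partial\}$. Here $\partial$ is an extra state, the {\em exit}. We require that $w(v,v)=0$, that the positive weights make $V$ strongly connected, and that $w(v,\partial)>0$ for some $v$.

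A {\em passage} through $B$ is a run of the Markov chain with transition probabilities $P(u,\cdot)$ proportional to $w(u,\cdot)$, up to the time just before it reaches $\partial$. It has initial law $\mu$ unless a starting state is specified.

A {\em tree} of $B$ is a map $T:V\to V\cup\{\partial\}$ without cycles, and its weight is
\begin{equation}\label{weight}
w(T):=\prod_{v\in V}w(v,T(v)).
\end{equation}
The tree is {\em planted} if exactly one state points to $\partial$. The {\em arc} of $T$ from $x$ is the sequence $x,T(x),T(T(x)),\ldots$, stopped just before $\partial$. A {\em random tree} is chosen with probability proportional to \eqref{weight}. A {\em random planted tree} is chosen in the same way from the planted trees.

The following case of Wilson's theorem \cite{Wil96} comes directly from the dynamics.

\begin{lemma}\label{L:arc}
The loop-erasure of a passage from $x$ has the same law as the arc from $x$ in a random tree.
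\end{lemma}

\begin{proof}
Add a transition from $\partial$ to $x$ with probability $1$, and run the resulting irreducible chain in stationarity with time indexed by $\Z$. The tree of last exits before time $0$ has the stationary law of the Aldous--Broder chain. Under this law the probability of a rooted tree is proportional to the product of the transition probabilities along its edges, directed towards the root (see \cite{AT89} or \cite[Section 7]{EPW06}).

Condition on the chain being at $\partial$ at time $0$. The tree is then a random tree of $B$, because normalizing the weights at each state multiplies \eqref{weight} by a constant. The path since the previous visit to $\partial$ is a passage from $x$, and it determines the pointer of each state that it visits. Its loop-erasure is the arc from $x$, by \eqref{LE}.
\end{proof}

Write $B^\kappa$ for the block obtained by multiplying all of the weights $w(v,\partial)$ by $\kappa>0$.

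\begin{lemma}\label{L:slow}
The following hold as $\kappa\downarrow0$.
\begin{itemize}
\item[(i)] A random tree of $B^\kappa$ converges in law to a random planted tree of $B$.
\item[(ii)] From each starting state, a passage through $B^\kappa$ visits all of $V$ with probability tending to $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The weight of a tree with $j\ge1$ pointers to $\partial$ is multiplied by $\kappa^j$, and there are planted trees of positive weight. This gives (i). Part (ii) holds because the transition matrix converges to an irreducible stochastic matrix on $V$.
\end{proof}

Let $H_B(v)$ be the probability that $v$ lies on the arc from $x$ in a random planted tree, where $x$ has law $\mu$ and is independent of the tree. Put
\begin{equation}\label{sigma}
\sigma(B):=\sum_{v\in V}H_B(v)^2 .
\end{equation}
This is the expected number of states common to two independent copies of that arc.

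\rem Suppose that $w(u,v)=w(v,u)$ for $u,v\in V$. Take the arcs from two independent $\mu$-distributed states in a single random tree. By \cite[Theorem 1.1]{Cai26}, the probability that they first meet at $v\in V$ is at most the square of the probability that the first of them contains $v$. Two arcs of a planted tree always meet in $V$. Applying the inequality to $B^\kappa$, summing over $v$, and letting $\kappa\downarrow0$ therefore gives $\sigma(B)\ge1$. We mention this only for comparison.

\section{The crossbar}
\label{S:crossbar}

Fix $N\ge2$ and $t>0$. The {\em crossbar} $C_{N,t}$ is a block with $2N^2+1$ states. These are a hub $h$, column states $c_{ij}$, and row states $r_{ij}$, for $1\le i,j\le N$. The index $i$ numbers the columns and $j$ numbers the rows. We call the pair $\{c_{ij},r_{ij}\}$ a {\em cell}, and we put $c_{i,N+1}:=h$. The measure $\mu$ is uniform on $\{c_{11},\ldots,c_{N1}\}$, and the non-zero weights are
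\begin{equation}\label{crossbar}
\begin{aligned}
w(c_{ij},r_{ij})=w(r_{ij},c_{ij})&=1, \\
w(c_{ij},c_{i,j+1})&=t, \\
w(r_{ij},r_{i+1,j})&=t^2 \qquad (i<N),\\
w(r_{Nj},\partial)&=t^{2+j},\\
w(h,r_{1j})&=t^{N-j}.
\end{aligned}
\end{equation}
Steps of the second kind go {\em up}. Steps of the third and fourth kinds go {\em right}.

For $1\le b\le N$, define $T_b$ as follows.
\begin{itemize}
\item The hub points to $r_{1b}$.
\item In each cell of row $b$, the column state points to the row state, and the row state points right.
\item In every other cell, the row state points to the column state, and the column state points up.
\end{itemize}
Cells below row $b$ lead up to that row, and cells above it lead to it through the hub. Thus $T_b$ is a planted tree. Its arc from $c_{a1}$ is
\[
\gamma_{ab}:=(c_{a1},c_{a2},\ldots,c_{ab},\,r_{ab},r_{a+1,b},\ldots,r_{Nb}).
\]
The first part of $\gamma_{ab}$ consists of column states and the second part of row states. Hence
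\begin{equation}\label{disjoint}
\gamma_{ab}\cap\gamma_{a'b'}=\emptyset\qquad\text{whenever $a\ne a'$ and $b\ne b'$.}
\end{equation}

\begin{proposition}\label{P:crossbar}
As $t\downarrow0$, both a random tree and a random planted tree of $C_{N,t}$ converge in law to the uniform distribution on $\{T_1,\ldots,T_N\}$. Moreover,
\begin{equation}\label{twothirds}
\lim_{t\downarrow0}\sigma(C_{N,t})=\frac{(N+1)(2N+1)}{3N^2}.
\end{equation}
\end{proposition}

\begin{proof}
Consider a tree $T$ of positive weight. Suppose that it has $U$ pointers up and $R$ pointers right, and that the hub points to $r_{1b}$. Let $J$ be the set of $j$ such that $r_{Nj}$ points to $\partial$. Then $w(T)=t^{E}$, where
\[
E=(U+R)+R+N+\Bigl(\sum_{j\in J}j-b\Bigr).
\]
The two states of a cell cannot point to each other, so at least one pointer leaves each cell and $U+R\ge N^2$. The arc from $h$ starts in column $1$, leaves from column $N$, and does not return to $h$. It therefore uses $N$ pointers right, so that $R\ge N$. The row index never decreases along this arc, so $J$ has an element that is at least $b$. Consequently $E\ge N^2+2N$.

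Equality requires that exactly one pointer leaves each cell, that $R=N$, and that $J=\{b\}$. In that case the arc from $h$ stays in row $b$ and accounts for all of the pointers right, which forces $T=T_b$. Conversely, each $T_b$ has $E=N^2+2N$. The first claim follows.

In the limit, the arc that defines $H$ is $\gamma_{ab}$ with $a$ and $b$ independent and uniform. Hence
\[
H(c_{ij})\to\frac{N-j+1}{N^2},\qquad H(r_{ij})\to\frac{i}{N^2},\qquad H(h)\to0 .
\]
The sum of the squares tends to $2N^{-3}\sum_{i=1}^N i^2$, which is \eqref{twothirds}.
\end{proof}

\rem Take $t$ small and then $\kappa$ small. By Lemmas~\ref{L:arc} and~\ref{L:slow}, two independent passages through $C_{N,t}^\kappa$ both visit every state with probability as close to $1$ as we like. By \eqref{disjoint}, their loop-erasures meet with probability close to $2/N-1/N^2$. In contrast, erasing the loops of only one of two independent copies of a chain reduces their probability of meeting by a factor of at most $2^8$ \cite[Lemma 1.2]{LPS03}.

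\rem For points $x,x',y,y'$ of one fixed tree, the intersections $[x,y]\cap[x',y']$ and $[x,y']\cap[x',y]$ cannot both be empty. Thus the pattern \eqref{disjoint} cannot be produced by moving the root around a fixed tree. It is the re-grafting of the columns that makes it possible.

\section{Substitution of blocks}
\label{S:subst}

The limit in \eqref{twothirds} is never less than $2/3$, because two arcs that do meet typically share many states. It is, however, less than $1$ when $N\ge4$, and this can be amplified.

\begin{theorem}\label{T:finite}
For each $k\ge1$ there is a block $B$ with $n=393^k$ states such that $\sigma(B)<n^{-1/20}$.
\end{theorem}

The proof uses the fact that $\sigma$ is nearly multiplicative when each state of one block is replaced by a copy of another.

\begin{lemma}\label{L:product}
Given blocks $B=(V,w,\mu)$ and $B'=(V',w',\mu')$, there are blocks $B_\lambda$, $\lambda>0$, with state space $V\times V'$ such that $\sigma(B_\lambda)\to\sigma(B)\sigma(B')$ as $\lambda\downarrow0$.
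\end{lemma}

\begin{proof}
Give $B_\lambda$ the initial law $\mu\otimes\mu'$ and the weights
\begin{align*}
w_\lambda((v,i),(v,j))&=w'(i,j),\\
w_\lambda((v,i),(u,j))&=\lambda\,w'(i,\partial)\,w(v,u)\,\mu'(j),\qquad u\ne v,\\
w_\lambda((v,i),\partial)&=\lambda\,w'(i,\partial)\,w(v,\partial).
\end{align*}
Strong connectivity is inherited from $B$ and $B'$.

In any tree of $B_\lambda$, at least one pointer leaves each copy $\{v\}\times V'$, and each such pointer carries a factor $\lambda$. As $\lambda\downarrow0$, a random planted tree therefore concentrates on the planted trees in which exactly one pointer leaves each copy. These correspond bijectively to choices of:
\begin{itemize}
\item a planted tree $T$ of $B$, which records where each copy points;
\item for each $v\in V$, a planted tree $T'_v$ of $B'$, which records the pointers in that copy, with $\partial$ standing for the outside;
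\item for each $v$ with $T(v)\ne\partial$, the state $j_v\in V'$ at which the pointer leaving that copy lands.
\end{itemize}
The weight of the corresponding tree is
\[
\lambda^{|V|}\,w(T)\prod_{v}w'(T'_v)\prod_{v:\,T(v)\ne\partial}\mu'(j_v).
\]
In the limit, then, $T$ and the $T'_v$ are independent random planted trees. Given these, the $j_v$ are independent with law $\mu'$.

The arc from $(x,x')$ visits the copies indexed by the arc of $T$ from $x$. In the copy indexed by $v$ it follows the arc of $T'_v$ from an independent state with law $\mu'$. Hence $H_{B_\lambda}(v,i)\to H_B(v)H_{B'}(i)$. Square and sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
For $N=14$ the crossbar has $393$ states, and the limit in \eqref{twothirds} is $435/588$. Since $(588/435)^{20}>414>393$, the case $k=1$ follows by taking $t$ small. The general case follows from Lemma~\ref{L:product} by induction.
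\end{proof}

\section{A transient chain that visits almost every state}
\label{S:main}

\begin{theorem}\label{T:main}
There is an irreducible transient Markov chain $X$ on a countably infinite set $V$ with the following properties for every starting state $x$.
\begin{itemize}
\item[(i)] Almost surely, $X$ visits all but finitely many states of $V$.
\item[(ii)] $\sum_{v\in V}\PP^x\{v\in\LE(X)\}^2<\infty$.
\end{itemize}
In particular, for independent copies $X$ and $Y$ with any starting states, $X\cap Y$ is almost surely infinite, whereas $\LE(X)\cap\LE(Y)$ has finite expected size.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:finite} and Lemmas~\ref{L:arc} and~\ref{L:slow}, there are blocks $(V_k,w_k,\mu_k)$, $k\ge1$, with the following two properties. A passage through the $k^{\mathrm{th}}$ block visits all of $V_k$ with probability at least $1-2^{-k}$. If $h_k(v)$ is the probability that its loop-erasure contains $v$, then $\sum_{v\in V_k}h_k(v)^2\le2^{-k}$. Put
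\[
\beta_k:=\frac{2^{-k}}{|V_1|+\cdots+|V_k|},\qquad
\varepsilon_k:=\sum_{i\ge k}\beta_i\le\frac{2^{1-k}}{|V_k|}.
\]
Let $V$ be the disjoint union of $V_0:=\{o\}$ and $V_1,V_2,\ldots$. The chain moves as follows.
\begin{itemize}
\item From $o$ it steps to a state with law $\mu_1$.
\item In $V_k$, $k\ge1$, it moves as a passage through the $k^{\mathrm{th}}$ block.
\item When that passage would step to $\partial$, the chain steps instead to $o$ with probability $\beta_k$, and otherwise to a state with law $\mu_{k+1}$.
\end{itemize}
This chain is irreducible.

Suppose that $x\in V_j$ and $k>j$. The chain almost surely leaves the finite set $V_0\cup\cdots\cup V_{k-1}$, and when it first does so it begins a passage through $V_k$ with initial law $\mu_k$. Part (i) follows by applying the Borel--Cantelli lemma to these passages.

Let $A_k$ be the event that the chain never steps to $o$ after it first enters $V_k$. Then $\PP^x(A_k)\ge1-\varepsilon_k$, and so the chain is transient. On $A_k$ the path consists of a piece in $V_0\cup\cdots\cup V_{k-1}$, a single passage through $V_k$, and a piece in $\bigcup_{i>k}V_i$. On this event $\LE(X)\cap V_k$ is the loop-erasure of that passage. Hence $\PP^x\{v\in\LE(X)\}\le h_k(v)+\varepsilon_k$ for $v\in V_k$, and
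\[
\sum_{v\in V_k}\PP^x\{v\in\LE(X)\}^2\le2^{1-k}+2|V_k|\varepsilon_k^2\le2^{1-k}+2^{3-2k}.
\]
This proves (ii). The final assertion follows from (i), (ii), independence, and the Cauchy--Schwarz inequality.
\end{proof}

\section{A uniformly elliptic chain on the cubic lattice}
\label{S:lattice}

The chain of Theorem~\ref{T:main} has unbounded degrees and very small transition probabilities. Neither feature is needed for a counterexample.

\begin{theorem}\label{T:lattice}
There is a transient nearest-neighbor Markov chain on $\Z^3$ that steps from each site to each of its six neighbors with probability at least $1/36$ and has the following property. If $Z$ and $Z'$ are independent copies with any starting sites, then almost surely $Z\cap Z'$ is infinite and $\LE(Z)\cap\LE(Z')$ is finite.
\end{theorem}

We first simulate a series of crossbars by simple random walk on a directed graph of degree at most three. We then draw that graph in $\Z^3$ with very long edges, and define a chain that is attracted to the drawing and follows it.

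\subsection{A directed graph of degree three}

Fix $k\ge1$ and put $N=2^k$. By Proposition~\ref{P:crossbar} and Lemmas~\ref{L:arc} and~\ref{L:slow}, we can choose $t$ and $\kappa$ so that a passage through $C_{N,t}^\kappa$ from any $c_{a1}$ has these two properties:
\begin{itemize}
\item it misses the hub with probability less than $1/N$;
\item the law of its loop-erasure is at total variation distance less than $1/N$ from that of $\gamma_{ab}$ with $b$ uniform.
\end{itemize}
By continuity, these persist under a small change in the positive transition probabilities. We may therefore assume that all of the transition probabilities $P(u,v)$ are multiples of $2^{-d}$ for some $d\ge1$.

Build a directed graph $D_k$ with $N$ {\em inputs} and $N$ {\em outputs} as follows.
\begin{itemize}
\item For each state $u$ of the crossbar, take a complete binary tree $\Out(u)$ of depth $d$, directed away from its root.
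\item Give each leaf one outgoing edge. Send $2^dP(u,v)$ of the edges from $\Out(u)$ to the state $v$. If $u=r_{Nb}$, send the remaining $2^dP(u,\partial)$ edges to output $b$. Send one edge from input $a$ to $c_{a1}$.
\item Let the edges sent to a state or output $v$ arrive at the distinct vertices of a directed path $\In(v)$. Join the last vertex of this path to the root of $\Out(v)$, or to $v$ itself if $v$ is an output.
\end{itemize}
Form an infinite directed graph $D$ by joining output $j$ of $D_k$ to input $j$ of $D_{k+1}$ by a directed path, which we call a {\em wire}, for all $k$ and $j\le2^k$. A vertex of $D$ is either a {\em fork}, with one incoming and two outgoing edges, or it has one outgoing edge and at most two incoming edges. Simple random walk on $D$ follows a uniformly chosen outgoing edge at each step.

\begin{lemma}\label{L:digraph}
Let $\xi$ and $\xi'$ be independent simple random walks on $D$ with any starting vertices. Almost surely, they traverse a common edge of $D_k$ for all large $k$, and $\LE(\xi)\cap\LE(\xi')$ is finite.
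\end{lemma}

\begin{proof}
For large $k$, each walk crosses $D_k$ exactly once, and the sequence of trees $\Out(u)$ that it visits there is a passage through the crossbar. Apply Lemma~\ref{L:lump} to the crossing, taking as fibers the sets $\Out(u)$, the sets $\In(v)$, and the individual inputs and outputs. The sets $\In(v)$ have property (b), and the other fibers have property (a). Thus the loop-erasure of the crossing meets $\In(u)\cup\Out(u)$ only if $u$ is on the loop-erasure of the passage.

Let $E_k$ be the event that both passages visit the hub and that their loop-erasures are $\gamma_{ab}$ and $\gamma_{a'b'}$ for some $b\ne b'$, where $a$ and $a'$ are the inputs used. Whatever these inputs are, $E_k$ has conditional probability at least $1-5\cdot2^{-k}$. So $E_k$ occurs for all large $k$, almost surely. On $E_k$ both walks traverse the edge into the root of $\Out(h)$, and they leave $D_k$ by different wires. On $E_{k-1}\cap E_k$ we also have $a\ne a'$, and so the loop-erasures are disjoint in $D_k$ by \eqref{disjoint}.
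\end{proof}

Subdividing edges of $D$ does not affect Lemma~\ref{L:digraph}, since it merely subdivides the loop-erasures beyond an initial segment.

\subsection{Drawing the graph}

Consider a finite directed graph of the above kind, with inputs and outputs numbered $1,\ldots,N$. A {\em drawing} of it is a subdivision that is realized as a subgraph of $\Z^3$ in such a way that, for some $m\ge2$:
\begin{itemize}
\item input $j$ is at $(0,j,0)$ and output $j$ is at $(m,2j,0)$;
\item all other vertices have first coordinate strictly between $0$ and $m$;
\item the two outgoing edges at each fork point in opposite directions.
\end{itemize}
Drawings exist because the degrees are at most three: place the internal vertices far apart and route the edges one at a time, using the third dimension to avoid crossings. Fix a drawing $A_k$ of $D_k$. Fix also a drawing $W_k$ of $2^k$ disjoint directed paths, the $j^{\mathrm{th}}$ of which joins input $j$ to output $j$.

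Let $n_1,n_2,\ldots$ be integers with $n_1\ge10$ and $n_{k+1}\ge n_k+2$. We will require each $n_k$ to exceed a threshold that depends only on $k$, $A_k$ and $W_k$. For $n\ge n_1$, the $n^{\mathrm{th}}$ {\em panel} is $A_k$ if $n=n_k$ and $W_k$ if $n_k<n<n_{k+1}$, in either case magnified by the factor $2^n$. Translate each panel along the first axis so that it begins where the previous one ends. Output $j$ of a panel then coincides with input $j$ of the next.

The panels make up a subdivision of $D$, which we denote by $D$ from now on. An edge $e$ in the $n^{\mathrm{th}}$ panel is a directed segment of length $|e|=2^n$, parallel to an axis. We use the $\ell^1$ distance on $\Z^3$. The construction has the following property.
\begin{itemize}
\item[(G)] The lengths of two edges with a common endpoint differ by a factor of at most $2$. Two edges $e,e'$ with no common endpoint are at distance at least $\frac12\max(|e|,|e'|)$.
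\end{itemize}

Let $S$ be the set of lattice sites on the edges of $D$. The chain $Z$ takes each step as follows.
\begin{itemize}
\item With probability $1/6$ it {\em slips} to a uniformly chosen neighbor.
\item Otherwise it takes a {\em regular} step. From a site of $S$, this is one unit forward along $D$, with a fair choice at a fork. From any other site, it is to a neighbor chosen uniformly from those that are closer to $S$.
\end{itemize}
Each neighbor is chosen with probability at least $1/36$. Off $S$, the distance to $S$ decreases with probability at least $5/6$ at each step. Hence $Z$ almost surely reaches $S$.

\subsection{Following the drawing}

Starting from a visit to $S$, divide time into {\em episodes}. An episode that begins with a regular step consists of that step alone. An episode that begins with a slip lasts until it contains as many regular steps as slips. During such an episode the distance to $S$ is at most the excess of slips over regular steps. Every episode therefore ends on $S$.

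The lengths of the episodes are independent copies of a random variable $\tau$ with an exponential tail. Define the {\em gain} of an episode to be $1$ if $\tau=1$ and $-\tau$ otherwise. The mean gain is
\begin{equation}\label{gain}
\frac56-\frac16\Bigl(1+\frac32\Bigr)=\frac5{12}.
\end{equation}

We next group episodes into {\em moves}. A move that starts at $z\in S$ is said to be {\em at} the vertex $v$, where $v$ is the nearer endpoint of an edge containing $z$, and the head of the edge in case of a tie. Let $\ell$ be the length of the edges leaving $v$. The {\em star} of $v$ is the union of the edges incident to $v$. The {\em height} of a site of the star is its distance from $v$, taken with a negative sign on incoming edges. After each episode, apply these rules in order.
\begin{itemize}
\item If some run of consecutive episodes of the move has total gain less than $-\ell/1000$, then the move stops and {\em fails}.
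\item If the height is at least $\ell/2$, then the move stops and {\em succeeds}.
\end{itemize}

To see that the second rule makes sense, note that until a failure every episode has length at most $\ell/1000$. Height is $1$-Lipschitz on the star, and a regular step on the star raises it by $1$. By (G) and induction, each episode before a failure ends on the star and changes the height by at least its gain. Thus a successful move has the following properties.
\begin{itemize}
\item[(M)] It stays within $\ell/1000$ of the star and farther than $\ell/10$ from all other edges. Its heights at the ends of episodes never fall more than $\ell/1000$ below an earlier value. It ends on an outgoing edge at a height in $[\ell/2,\,0.501\ell]$.
\end{itemize}
In particular, the next move is at the head of that edge. An {\em attempt} is a sequence of moves that is continued until one of them fails.

\begin{lemma}\label{L:follow}
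An attempt can be coupled with a simple random walk $\xi$ on $D$ so that its second, third, \ldots\ moves are at $\xi_0,\xi_1,\ldots$ for as long as it lasts. If the $n_k$ are large enough, then an attempt from any site of $S$ lasts forever with probability at least $1/2$.
\end{lemma}

\begin{proof}
Every move after the first starts on an incoming edge. At a fork, consider the reflection that fixes this edge and exchanges the two outgoing edges. By (M), the transition probabilities used in a successful move depend only on the star, and so the reflection preserves the probability of each successful trajectory. The two outgoing edges are thus equally likely. Let $\xi$ follow the successful moves, and complete it with independent fair choices if a move fails. Then $\xi$ is a simple random walk.

Consider a move with a given value of $\ell$. By \eqref{gain} and Chernoff's bound, there is a constant $c>0$ such that the next $3\ell$ gains have sum less than $\ell$ with probability at most $e^{-c\ell}$, and such that any specified run of them has sum less than $-\ell/1000$ with probability at most $e^{-c\ell}$. If none of these events occurs, then the move succeeds. Hence, given the past, it fails with probability at most $f(\ell):=(1+9\ell^2)e^{-c\ell}$.

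Let $g_k<\infty$ bound the expected number of steps that simple random walk, from any start, takes in one copy of $A_k$ or $W_k$. Require that
\[
(1+g_k)\sum_{n\ge n_k}f(2^n)\le2^{-k-1}.
\]
Summing over the first move and the steps of $\xi$ shows that some move fails with probability at most $1/2$.
\end{proof}

\subsection{Gates}

Lemma~\ref{L:lump} requires all visits to the neighborhood of a fork to begin at exactly the same site. We find such sites along the long straight edges.

Let $W$ be the chain defined by the same rules as $Z$, but with $S$ replaced by the first coordinate axis, directed positively. Call an integer $p$ a {\em gate} for $W$ if $W$ steps between the planes $\{z_1=p\}$ and $\{z_1=p+1\}$ exactly once, and does so along the axis.

\begin{lemma}\label{L:gate}
Start $W$ at the origin. There is a constant $\rho>0$ such that
\[
\PP\{p\text{ is a gate}\}\to\rho,\qquad \PP\{p\text{ and }p'\text{ are gates}\}\to\rho^2
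\]
as $p\to\infty$ and $p'-p\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{gain} and the exponential tail of $\tau$, the first coordinate of $W$ tends to $+\infty$. By beginning with sufficiently many regular steps, we see that the event $F$ that $W$ never visits $\{z_1=-1\}$ has positive probability. For $p\ge0$, let $q(p)$ be the probability that the first step into $\{z_1=p+1\}$ is along the axis. Then $p$ is a gate with probability $q(p)\PP(F)$.

Given that $p$ is a gate, the earlier gates are determined by the path up to that step. By the strong Markov property, the later path is an independent translate of $W$ conditioned on $F$. The gates therefore form a delayed renewal process. It is aperiodic, because consecutive integers can be gates. By the renewal theorem it suffices to show that $\inf_p q(p)>0$, for then the gaps are almost surely finite and have finite mean.

The partial sums of the gains all remain positive with positive probability. Hence the expected number of episodes that start at any given site is at most some constant $C$. The episode in which $\{z_1=p\}$ is first reached, for $p\ge1$, therefore has length at least $m$ with probability at most
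\[
C\sum_{j\ge1}\PP\{\tau\ge\max(m,j)\}.
\]
Fix $m$ such that this is at most $1/2$. With probability at least $1/2$, the chain first reaches $\{z_1=p\}$ within distance $m$ of the axis. If its next $m+1$ steps are regular, it then goes to the axis within that plane and steps forward. Thus $q(p)\ge\frac12(5/6)^{m+1}$.
\end{proof}

Return to the chain $Z$. The {\em sleeve} of an edge $e$ is the set of sites within distance $|e|/100$ of $e$. Give its sites a coordinate along $e$, equal to $0$ at the tail and $|e|$ at the head. Consider two attempts that last forever, with associated walks $\xi$ and $\xi'$. A {\em common gate} of $e$ is an integer $p\in[0.6|e|,0.7|e|]$ with the following property: the attempts step between coordinates $p$ and $p+1$ of the sleeve exactly once for each traversal of $e$ by $\xi$ or $\xi'$, and each of these steps is forward along $e$ itself.

\begin{lemma}\label{L:common}
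If the $n_k$ are large enough, then the following holds for two independent attempts from any sites of $S$. Almost surely on the event that both last forever, every edge of panel $n_k$ has a common gate for all large $k$.
\end{lemma}

\begin{proof}
Choose $M=M_k$ so that two simple random walks on $D$, from any starts, together take more than $M$ steps in $A_k$ with probability at most $2^{-k}$. Let $e$ be an edge of panel $n_k$ and put $\ell=|e|$. We may ignore the finitely many $k$ for which the first move of either attempt is at a vertex of this panel or a later one.

By (G) and (M), the only successful moves that visit the part of the sleeve with coordinates in $[0.6\ell,0.7\ell+1]$ are those that start on $e$, at a coordinate in $[\ell/2,0.501\ell]$. Indeed, a move that starts on another edge with the same head can reach $e$ only near that head, and it cannot then retreat far. There is one move starting on $e$ for each traversal of $e$. If it succeeds, then it reaches coordinate $0.8\ell$ while staying in the sleeve above coordinate $0.4\ell$, and afterwards it does not return to $0.7\ell+1$.

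In the part of the sleeve between $0.4\ell$ and $0.8\ell$, the transition probabilities are those of $W$, with the line through $e$ as axis. Take the first $M$ moves that start on $e$, listing those of one attempt before those of the other. Stop each on leaving this part of the sleeve, and extend it with independent randomness to a full trajectory of $W$. If there are fewer than $M$ such moves, add independent trajectories started at the midpoint of $e$. We obtain $W^1,\ldots,W^M$, where $W^i$, given its predecessors and its starting point, is a copy of $W$ started on the axis in $[\ell/2,0.501\ell]$.

Let $Q$ be the number of $p\in[0.6\ell,0.7\ell]$ that are gates for all of the $W^i$. Successive conditioning and Lemma~\ref{L:gate} show that, as $\ell\to\infty$,
\[
\mathbf E[Q]\sim\rho^M\ell/10,\qquad \mathbf E[Q^2]\sim(\rho^M\ell/10)^2 .
\]
The convergence is uniform in the starting points. By Chebyshev's inequality, $\PP\{Q=0\}$ is bounded by a function of $M$ and $\ell$ that tends to $0$ as $\ell\to\infty$. Require $n_k$ to be so large that the sum of these bounds over the edges of $A_k$ is at most $2^{-k}$.

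The probability that both attempts last forever and some edge of panel $n_k$ has no common gate is then at most $2^{1-k}$. Apply the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lattice}]
Choose the $n_k$ as in Lemmas~\ref{L:follow} and~\ref{L:common}. Begin an attempt when $Z$ first reaches $S$, and begin a new one after each failure. By Lemma~\ref{L:follow} and the strong Markov property, some attempt almost surely lasts forever. In particular, $Z$ is transient. Do the same for $Z'$.

For fixed $i$ and $j$, the $i^{\mathrm{th}}$ attempt of $Z$ and the $j^{\mathrm{th}}$ attempt of $Z'$ are independent attempts, given that they occur and given their starting sites. There are countably many pairs $(i,j)$. So the conclusions of Lemmas~\ref{L:digraph} and~\ref{L:common} almost surely hold for the two final attempts and their walks $\xi$ and $\xi'$. Take $K$ so large that:
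\begin{itemize}
\item the sites visited up to the ends of the first moves of the final attempts all precede panel $n_K-1$;
\item for $k\ge K$, every edge of panel $n_k$ has a common gate, and some edge of this panel is traversed by both $\xi$ and $\xi'$;
\item $\LE(\xi)$ and $\LE(\xi')$ have no common vertex in panel $n_K$ or beyond.
\end{itemize}
Both chains pass through a common gate of each shared edge. Hence $Z\cap Z'$ is infinite.

The final attempts stay in the union of the sleeves, which we regard as a subgraph of $\Z^3$. For each edge $e$ of each panel $n_k$ with $k\ge K$, fix a common gate $p$ and delete the bonds of the sleeve of $e$ between coordinates $p$ and $p+1$. By (G), the resulting components beyond the first gates of panel $n_K$ correspond to the vertices of these panels, except that a wire and its two ends give a single component. Let $\varphi$ send a site to its component.

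Let $\widetilde Z$ be the part of $Z$ after it passes the first of the chosen gates, and let $\widetilde\xi$ be the corresponding part of $\xi$. Then $\widetilde Z$ passes between components only through gates, and only forward. Thus $\varphi(\widetilde Z)$ is $\widetilde\xi$ with each wire contracted to a point. A fork has only one incoming edge, so its component is always entered at the same site. Every other component has only one outgoing gate, so it is always followed by the same component. Lemma~\ref{L:lump} applies, and shows that $\varphi(\LE(\widetilde Z))$ is $\LE(\widetilde\xi)$ with the wires contracted.

The same holds for $Z'$ with the same map $\varphi$. The paths $\LE(\widetilde\xi)$ and $\LE(\widetilde\xi')$ are final segments of $\LE(\xi)$ and $\LE(\xi')$, and they share no vertex and no wire. Hence $\LE(\widetilde Z)$ and $\LE(\widetilde Z')$ are disjoint.

Finally, $\widetilde Z$ is disjoint from the earlier part of $Z$, so $\LE(Z)$ consists of a finite path followed by $\LE(\widetilde Z)$. The same is true for $Z'$. Therefore $\LE(Z)\cap\LE(Z')$ is finite.
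\end{proof}

\begin{thebibliography}{EPW06}

\bibitem[Ald90]{Ald90} D.~J. Aldous, \emph{The random walk construction of uniform spanning trees and uniform labelled trees}, SIAM J. Discrete Math. \textbf{3} (1990), 450--465.

\bibitem[AT89]{AT89} V.~Anantharam and P.~Tsoucas, \emph{A proof of the Markov chain tree theorem}, Statist. Probab. Lett. \textbf{8} (1989), 189--192.

\bibitem[BK05]{BK05} I.~Benjamini and G.~Kozma, \emph{Loop-erased random walk on a torus in dimensions 4 and above}, Comm. Math. Phys. \textbf{259} (2005), 257--286.

\bibitem[Bro89]{Bro89} A.~Broder, \emph{Generating random spanning trees}, Proc. 30th IEEE Symposium on Foundations of Computer Science, 1989, 442--447.

\bibitem[Cai26]{Cai26} G.~Cai, \emph{A quadratic ancestor inequality for spanning trees}, preprint, 2026, arXiv:2610.22180.

\bibitem[EPW06]{EPW06} S.~N. Evans, J.~Pitman, and A.~Winter, \emph{Rayleigh processes, real trees, and root growth with re-grafting}, Probab. Theory Related Fields \textbf{134} (2006), 81--126.

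\bibitem[FW84]{FW84} M.~I. Freidlin and A.~D. Wentzell, \emph{Random perturbations of dynamical systems}, Springer, New York, 1984.

\bibitem[Law80]{Law80} G.~F. Lawler, \emph{A self-avoiding random walk}, Duke Math. J. \textbf{47} (1980), 655--693.

\bibitem[Law98]{Law98} G.~F. Lawler, \emph{Loop-erased walks intersect infinitely often in four dimensions}, Electron. Comm. Probab. \textbf{3} (1998), 35--42.

\bibitem[LPS03]{LPS03} R.~Lyons, Y.~Peres, and O.~Schramm, \emph{Markov chain intersections and the loop-erased walk}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{39} (2003), 779--791.

\bibitem[Pem91]{Pem91} R.~Pemantle, \emph{Choosing a spanning tree for the integer lattice uniformly}, Ann. Probab. \textbf{19} (1991), 1559--1574.

\bibitem[Sch08]{Sch08} J.~Schweinsberg, \emph{Loop-erased random walk on finite graphs and the Rayleigh process}, J. Theoret. Probab. \textbf{21} (2008), 378--396.

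\bibitem[SZ99]{SZ99} A.-S. Sznitman and M.~Zerner, \emph{A law of large numbers for random walks in random environment}, Ann. Probab. \textbf{27} (1999), 1851--1869.

\bibitem[Wil96]{Wil96} D.~B. Wilson, \emph{Generating random spanning trees more quickly than the cover time}, Proc. 28th ACM Symposium on Theory of Computing, 1996, 296--303.

\end{thebibliography}

\end{document}
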